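\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{A subexponential algorithm for series expansions\\
of hierarchical rate equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the time series of any finite-range lattice dynamics in $d$
dimensions can be computed exactly to order $n$ in time
$\exp O((n\log n)^{d/(d+1)})$ with polynomial memory. For irreversible
models in $d\ge2$, such as random sequential adsorption, the time is
$\exp O(n^{1-1/d}\log n)$. For arbitrary initial configurations both powers
of $n$ are optimal under the exponential time hypothesis. We also prove that
a transformed adsorption series converges at the jamming limit. Hence $h$
guaranteed digits of the jamming coverage of dimers on a square lattice can
be computed in time $\exp O(\sqrt h\log h)$.
\end{abstract}

Random sequential adsorption (RSA) \cite{Evans}, reaction-diffusion systems
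and kinetic Ising models \cite{Glauber} all lead to an infinite hierarchy of
linear equations, in which the probability of a local pattern is driven by
the probabilities of larger patterns. Beyond one dimension such a hierarchy
can seldom be solved, and many of the most precise results come from
expansions in powers of time \cite{BK,DWJ,BF}.

Gan and Wang \cite{GW96} gave a general algorithm which extracts these
expansions from the hierarchy. For RSA of dimers on a square lattice they
reached order 14, and later order 18 by trading memory for recomputation
\cite{GW98}. We know of no longer series for this model. Two limitations have
remained. First, the cost of these algorithms, and of every other we know for
such series in $d\ge2$, is at least exponential in the order. Second, the
extrapolation to infinite time has no proven error bound. The jamming coverage
$0.9068088(4)$ of Ref.~\cite{GW96} was revised to $0.906823(2)$ in
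Ref.~\cite{GW98}, a shift of about 35 times the first uncertainty.

In this Letter we remove both limitations. By a {\it model} we mean a
continuous-time Markov process on $\mathbb Z^d$ with a finite set $S$ of
states per site and periodic, finite-range transition rules with rational
rates. Initially the sites are independent, and each has one of finitely many
rational distributions. This includes the empty lattice and any prescribed
configuration. A model is {\it irreversible} if $S$ can be ordered so that no
transition lowers the state of any site, as in random or cooperative
sequential adsorption. Let $P_{C_0}(t)$ be the probability of a fixed finite
pattern $C_0$, and $P_{C_0}^{(n)}$ its $n$-th derivative at $t=0$. Running
times count bit operations, and constants may depend on the model and on
$C_0$. We prove the following.

\begin{enumerate}
\item[(A)] For every model, $P_{C_0}^{(n)}$ can be computed exactly and
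deterministically, with memory polynomial in $n$, in time
\begin{equation}
\exp O\big((n\log n)^{d/(d+1)}\big). \label{eq:A}
\end{equation}
\item[(B)] For every irreversible model with $d\ge2$, the same holds with time
\begin{equation}
\exp O\big(n^{1-1/d}\log n\big). \label{eq:B}
\end{equation}
\item[(C)] If the initial configuration is part of the input, there are models
for which the powers $d/(d+1)$ and $1-1/d$ cannot be lowered, unless the
exponential time hypothesis fails.
\item[(D)] For RSA with equal attempt rates on an initially empty lattice, an
explicit transform of the time series converges geometrically to the jamming
coverage $\theta_\infty$. For $d\ge2$ it gives $\theta_\infty$ with error at
most $10^{-h}$ in time $\exp O(h^{1-1/d}\log h)$ and polynomial memory.
\end{enumerate}

The algorithm cuts the lattice where few events occur. For static counting
problems this idea is due to earlier authors. Zbarsky \cite{Zbarsky} used it
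for self-avoiding walks, and Nederlof \cite{Nederlof} for patterns in planar
graphs. The closest work is that of Tu \cite{Tu}, who obtains the equilibrium
high-temperature series of the Ising model in time $\exp O(n^{1-1/d})$ and
sublinear memory. The inherited counting constraints used below appear in
Refs.~\cite{Nederlof,Tu}, and the choice of a unique cut by bisection in
Ref.~\cite{Tu}. Cutting on both sides of a median goes back to Lipton and
Tarjan \cite{LT}. The expression $(n\log n)^{d/(d+1)}$ occurs in Loui's space
bound for simulating a Turing machine with one $d$-dimensional tape
\cite{Loui}. The new difficulty in a time series is that its terms are ordered
sequences of noncommuting events, any number of which may fall on one site.

To see the problem, consider RSA. There is a periodic family of finite sets of
sites, called {\it placements}. Each placement $a$ is attempted at unit rate,
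and is filled if all its sites are empty. For dimers the placements are the
nearest-neighbor bonds. The probability $P(C)$ that all sites of a finite set
$C$ are empty obeys
\begin{equation}
\frac{dP(C)}{dt}=-\sum_{a\cap C\ne\emptyset}P(C\cup a). \label{eq:rate}
\end{equation}
For dimers on a square lattice, $n$ differentiations starting from one empty
site $\circ$ bring in every polyomino with up to $n$ sites. Their number has a
growth constant above 4 \cite{BRS}, so a method which visits each of them is
exponential. However, a history of $n$ events must leave one of any $\sqrt n$
consecutive columns with at most $\sqrt n$ events. If these few events are
specified, together with their times, the two sides can be summed
independently. We now make this precise for a general model.

Grouping sites into blocks, we may assume that the generator is
$L=\sum_xL_x$, where $L_x$ is a translate of one rate matrix and acts on the
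cube $x+B$, $B=\{0,1\}^d$. Irreversibility survives the grouping if block
states are ordered lexicographically. Let the row vector $\langle p|$ be the
initial distribution, and the column vector $|f\rangle$ the indicator of
$C_0$. Both are tensor products over sites, and
$P_{C_0}^{(n)}=\langle p|L^n|f\rangle$ \cite{Liggett}. The rows of $L_x$ sum
to zero, so $L_x$ annihilates any function that does not depend on $x+B$.
Hence $L^jf$ depends only on sites within distance $j$ of $C_0$ in the maximum
norm, and we may restrict the lattice to a box of side $O(n)$.

Let $\tau$ be a formal variable, and put $T=\prod_x(1+\tau L_x)$, with the
factors in any fixed order. Since $T-1=\tau L+O(\tau^2)$, the coefficient of
$\tau^n$ in $(T-1)^n$ is $L^n$. Therefore, for $n\ge1$,
\begin{equation}
P_{C_0}^{(n)}=\sum_{M=1}^{n}(-1)^{n-M}\binom nM\,
[\tau^n]\,\langle p|T^M|f\rangle . \label{eq:exact}
\end{equation}
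This identity replaces continuous time by polynomially many discrete steps,
with no discretization error.

We evaluate the right-hand side as a {\it circuit}. A circuit has a box $V$ of
sites with $q$ letters each, product vectors $\langle p|$ and $|f\rangle$, and
an ordered list of $N$ gates. Gate $s$ has a position $x_s$ and a default
matrix $D_s$, which is a tensor product of one-site matrices and is the
identity outside $x_s+B$. A gate is either open or closed. An open gate has
$x_s+B\subset V$, and carries a second, arbitrary matrix $A_s$ acting on that
cube. For a set $U$ of open gates define
\begin{equation}
w(U)=\langle p|G_1G_2\cdots G_N|f\rangle,\qquad
G_s=\begin{cases}A_s,&s\in U,\\ D_s,&s\notin U.\end{cases} \label{eq:w}
\end{equation}
We call the members of $U$ {\it events}. For a general model we take one open
gate for each factor of $T^M$, with $D_s=1$ and $A_s=\tau L_{x_s}$. Then
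$q=|S|$, $N=O(n^{d+1})$, and
\begin{equation}
\langle p|T^M|f\rangle\equiv\sum_{m=0}^{n}\ \sum_{|U|=m}w(U)
\pmod{\tau^{n+1}}, \label{eq:sum}
\end{equation}
because $w(U)$ is divisible by $\tau^{|U|}$.

For an irreversible model there is a better circuit, with only one gate at
each position. Expand $\langle p|T^M|f\rangle$ over the configurations before,
between and after its $N$ factors. In a nonzero term the history
$\gamma_v=(\gamma_v^0,\ldots,\gamma_v^N)$ of each site $v$ is nondecreasing.
There are at most $(N+2)^{|S|}$ such histories, and we take them as the new
letters. For dimers a letter simply says at which step, if any, the site is
covered. Put $\tilde p_v(\gamma_v)=p_v(\gamma_v^0)f_v(\gamma_v^N)$ if
$\gamma_v$ changes only at steps whose cube contains $v$, and
$\tilde p_v(\gamma_v)=0$ otherwise. Collecting the factors by position gives
\begin{equation}
\langle p|T^M|f\rangle=\sum_\gamma\prod_v\tilde p_v(\gamma_v)\prod_x\Phi_x(\gamma),
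\qquad
\Phi_x(\gamma)=\prod_{s:\,x_s=x}(1+\tau L_x)(\gamma^{s-1},\gamma^{s}),
\label{eq:hist}
\end{equation}
where the matrix entries are taken between configurations of the cube $x+B$.
Regard $\Phi_x$ as a diagonal matrix on the new letters, and set
\begin{equation}
D_x=\Phi_x\big|_{\tau=0},\qquad A_x=\Phi_x-D_x .
\end{equation}
The matrix $D_x$ is the indicator that no site of $x+B$ changes at a step
located at $x$. It is therefore a product of one-site matrices, while $A_x$ is
divisible by $\tau$. So Eq.~(\ref{eq:sum}) also holds with $w$ taken from this
circuit, whose end vectors are $\tilde p$ and the all-ones vector. The price
is that $q$ is now polynomial in $n$.

It remains to compute $\sum_{|U|=m}w(U)$ for $m\le n$. We solve a slightly more
general {\it task} recursively. A task consists of a circuit, an integer $m$,
and a list of {\it tallies} $(X_j,c_j)$, where $X_j$ is a set of open gates and
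$c_j$ an integer. Its value is the sum of $w(U)$ over all $U$ with
\begin{equation}
|U|=m,\qquad |U\cap X_j|=c_j\quad\hbox{for all }j .
\end{equation}
The first task has no tallies. If $m<2^{d+1}$ we list the polynomially many
sets $U$, and expand the matrix of each event as
\begin{equation}
A_s=\sum_{\alpha,\beta}A_s(\alpha,\beta)\bigotimes_{v\in x_s+B}
|\alpha_v\rangle\langle\beta_v| . \label{eq:units}
\end{equation}
Each resulting term factorizes over sites, so this takes polynomial time.

For larger $m$ we choose a power of two $k$. For a general model it is the
smallest with $k^{d+1}\ge m\log n$. For an irreversible model it is the largest
with $(2k)^d\le m/2$. The following four steps reduce the task to tasks with at
most $m/2$ events.

{\it First, we select the cuts.} Fix a direction $i$, and let layer $j$ consist
of the open gates whose position has $i$-th coordinate $j$. For a given $U$,
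let $\mu_i$ be the smallest integer such that the layers $j\le\mu_i$ hold more
than $m/2$ events. Then the layers $j<\mu_i$ hold at most $m/2$ events, and so
do the layers $j>\mu_i$. Divide the $k$ layers just below $\mu_i$ into two
halves, keep the half with fewer events (the lower one in a tie), and repeat
until one layer $l_i$ is left. Select $r_i$ in the same way among the $k$
layers just above $\mu_i$. Layers outside the box count as empty. Each selected
layer holds at most $m/k$ events, and $r_i-l_i\le2k$.

The {\it record} of $U$ lists, for each $i$, the value $\mu_i$, the numbers of
events in the layers $j<\mu_i$ and $j\le\mu_i$, and the numbers in both halves
at every bisection. It consists of $O(\log n)$ integers, each with $O(n)$
possible values. We sum over all such lists in which, for each $i$, the first
count is at most $m/2$ and the second exceeds $m/2$. A list determines the
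layers to which each of its counts refers, and $U$ has that record exactly when
it reproduces these counts. We append the counts to the tallies. Every $U$ then
occurs for one and only one list.

{\it Second, we fix the events on the cuts.} We sum over the set $U_0$ of
events in the $2d$ selected layers, which has at most $2dm/k$ members, and over
one term of Eq.~(\ref{eq:units}) for each member. The scalars
$A_s(\alpha,\beta)$ are taken out in front, and the tensor products become the
defaults of these gates. All gates in the selected layers are now closed. The
members of $U_0$ are deducted from the number of remaining events and from the
tallies.

{\it Third, we factorize in space.} In each direction divide the sites $v$ into
the ranges $v_i\le l_i$, $l_i<v_i\le r_i$ and $v_i>r_i$. This gives $3^d$
cells. A gate in layer $j$ acts only on sites with $v_i=j$ or $j+1$, so every
gate that is still open lies inside one cell. The closed gates and the end
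vectors are products over sites. Hence the weight is a product of $3^d$ weights
of the form (\ref{eq:w}), one for each cell. We sum over all ways of sharing the
remaining events, and each tally, among the cells. Each term is then a product
of independent tasks.

The open gates of a noncentral cell lie strictly on one side of some $\mu_i$.
Terms that give such a cell more than $m/2$ events therefore vanish, and we
skip them. For an irreversible model the central cell has at most
$(2k)^d\le m/2$ open gates. The same rule then applies to it, and the reduction
is complete.

{\it Fourth, for a general model, we cut the central cell in time.} Suppose it
receives $m'\ge1$ events. We sum over the gate $s$ that is the
$\lceil m'/2\rceil$-th of them in list order, and close it as in the second
step. Directly after $s$ we insert $1=\sum_\eta|\eta\rangle\langle\eta|$, where
$\eta$ runs over the at most $q^{(2k)^d}$ configurations of the cell. Since
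$|\eta\rangle$ is a product vector, each term is the product of the weights of
two circuits. They have $\lceil m'/2\rceil-1$ and $\lfloor m'/2\rfloor$ events,
both at most $m/2$. We again sum over the ways of sharing the tallies.

Each step is an exact identity, so the recursion returns the correct value. Its
depth is at most $\log_2n$. Each level adds $O(\log n)$ tallies, so no task has
more than $O(\log^2n)$. In one call there are $n^{O(\log n)}$ records,
$n^{O(m/k)}$ choices in the second step, and $n^{O(\log^2n)}$ ways of sharing.
The fourth step, when present, contributes a further factor
$n^{O(1)}|S|^{(2k)^d}$. The logarithm of the number of subtasks of one call is
thus
\begin{align}
O\Big(\frac mk\log n+k^d+\log^3n\Big)&=O\big((m\log n)^{d/(d+1)}+\log^3n\big),
\label{eq:costA}\\
O\Big(\frac mk\log n+\log^3n\Big)&=O\big(m^{1-1/d}\log n+\log^3n\big),
\label{eq:costB}
\end{align}
for general and irreversible models respectively. At depth $j$ we have
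$m\le n/2^j$. When we add these logarithms over the depths, the first terms form
a geometric series and the second terms total $O(\log^4n)$. The number of calls
is therefore bounded by (\ref{eq:A}) and (\ref{eq:B}).

To implement the recursion we run through the terms of each call one at a time,
keeping only its circuit, tallies, loop counters, current product and running
sum. We clear the denominators of the rates and initial probabilities, and work
with integer polynomials modulo $\tau^{n+1}$. Every stored coefficient is a sum
of at most $\exp(n^{O(1)})$ products of polynomially many integers of
polynomial length, so it has polynomial length. Thus the memory, and the work
per subtask, are polynomial in $n$. With Eqs.~(\ref{eq:exact}) and
(\ref{eq:sum}) this proves (A) and (B). Table~\ref{tab:cost} lists the costs in
low dimensions.

We next show that no equally general method can have smaller powers of $n$. The
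exponential time hypothesis implies that satisfiability of a formula with $J$
clauses of three literals cannot be decided in time $\exp o(J)$ \cite{IPZ}. We
use models with a single active site and a prescribed initial configuration.
If the shortest sequence of transitions producing $C_0$ has length $j$, then
$P_{C_0}^{(j)}>0$, because only off-diagonal entries of $L$ contribute to it.
If there is no such sequence, all derivatives vanish.

A fixed nondeterministic Turing machine with one $d$-dimensional tape is a
model: the scanned site stores the state of the head, and each move has unit
rate. Write a formula in a cubic array of $O(J)$ blocks of side $O(\log J)$.
Each variable and each clause has a block, each block holds its own address,
and a clause block lists the signs and addresses of its variables. The machine
guesses a value in each variable block. From each clause block it then travels
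to the three variables and back, copying the addresses along. A trip crosses
$O(J^{1/d})$ blocks, at $(\log J)^{O(1)}$ moves per block. If all clauses hold,
the machine writes an accepting symbol at the origin, and this is the pattern
$C_0$. The formula is satisfiable exactly when one of the first
$n=J^{1+1/d}(\log J)^{O(1)}$ derivatives is nonzero. A running time
$\exp O(n^\xi)$ with $\xi<d/(d+1)$ would therefore decide satisfiability in
time $\exp o(J)$.

For the irreversible case we wire the formula through a box, in the manner of
Ref.~\cite{deBerg}. Each layer is a $(d-1)$-dimensional grid of side
$H=\lceil(3J)^{1/(d-1)}\rceil$, and each site will receive one bit. Place the
$3J$ occurrences of variables along a snake path in the bottom layer, with
those of the same variable consecutive. Place them also in the top layer, with
those of the same clause consecutive. Any permutation of such a grid is a
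product of $O(H)$ rounds of disjoint nearest-neighbor exchanges \cite{ACG}.
Hence $O(H)$ layers, in which every bit must copy a designated nearby bit of
the layer below, carry the first arrangement to the second. We also require
consecutive occurrences of a variable to agree at the bottom, and each clause
to hold at the top. All these constraints have bounded range and finitely many
types. They can be met exactly when the formula is satisfiable.

Now run a snake path through the $n=O(J^{d/(d-1)})$ sites of the box, followed
by one extra site. The initial state of a site records the direction of its
successor, and the constraints in which it is the last site on the path. The
first site is active and the others are waiting. At unit rate the active site
takes any bit that meets its constraints, becomes finished, and activates its
successor. This is one fixed irreversible model. Let $C_0$ say that the extra
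site is active. Then $P_{C_0}^{(n)}\ne0$ exactly when the formula is
satisfiable. A running time $\exp o(n^{1-1/d})$ would be $\exp o(J)$, and (C)
follows.

We turn to the jamming coverage. Following Refs.~\cite{DWJ,GW96} we use the
variables
\begin{equation}
y=1-e^{-t},\qquad \zeta=1-e^{-by}. \label{eq:transform}
\end{equation}
There $b$ is tuned until Pad\'e approximants agree. We shall prove that for
large enough $b$ the series in $\zeta$ itself converges at $t=\infty$. Suppose
that every placement has between 2 and $\omega$ sites, and that every site lies
in at most $\kappa$ placements. (A one-site placement can be enlarged by a
private dummy site.)

Let $e(C)$ be the number of placements contained in $C$. Once any of them has
been attempted, $C$ contains an occupied site. Hence $Q(C)=e^{e(C)t}P(C)$
satisfies
\begin{equation}
0\le Q(C)\le1\qquad\hbox{for }0\le y<1. \label{eq:real}
\end{equation}
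In terms of $Q$, Eq.~(\ref{eq:rate}) becomes
\begin{equation}
\frac{dQ(C)}{dy}=-{\sum_a}'(1-y)^{\nu}Q(C\cup a),\qquad
\nu=e(C\cup a)-e(C)-1, \label{eq:Q}
\end{equation}
where the prime restricts the sum to placements that meet $C$ without being
contained in it. The sum has at most $\kappa|C|$ terms, and $\nu$ is an integer
with $0\le\nu\le\kappa\omega$. In particular the coefficients are regular at
$y=1$.

We continue $Q$ to complex $y$ by the method of majorants. Suppose that
functions $F(C,\ell)\ge1$ satisfy $F(C,0)=1$ and
\begin{equation}
\frac{\partial F(C,\ell)}{\partial\ell}\ge
{\sum_a}'(1+\ell)^\nu F(C\cup a,\ell)\qquad\hbox{for }0\le\ell<\delta.
\label{eq:major}
\end{equation}
Define $R_0=1$ and
\[
R_{j+1}(C,\ell)=\int_0^\ell{\sum_a}'(1+u)^\nu R_j(C\cup a,u)\,du .
\]
Induction on the number of terms gives $\sum_jR_j(C,\ell)\le F(C,\ell)$.

Fix $y_0\in[0,1)$, integrate Eq.~(\ref{eq:Q}) from $y_0$, and iterate. The
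$j$-th term of the resulting series is a polynomial in $y$. At distance $u$
from $y_0$ we have $|1-y|\le1+u$. By Eq.~(\ref{eq:real}), integration along a
straight segment therefore bounds this term by $R_j(C,|y-y_0|)$. The series
thus defines an analytic function in the disk $|y-y_0|<\delta$. For $y\in[0,1)$
in this disk the remainder after $j$ iterations obeys the same bound, again by
Eq.~(\ref{eq:real}), so the function equals $Q(C)$ there. Functions from
overlapping disks agree on a real interval, and hence on the whole overlap. We
conclude that $Q(C)$ is analytic wherever
$\ell={\rm dist}(y,[0,1])<\delta$, and that $|Q(C)|\le F(C,\ell)$ there.

For any RSA model we may take $F=(1-\ell/\delta)^{-|C|/\omega}$ with
$1/\delta=\kappa\omega2^{\kappa\omega}$. Indeed, since
$|C\cup a|\le|C|+\omega$, the right-hand side of Eq.~(\ref{eq:major}) is at
most $\kappa|C|2^{\kappa\omega}(1-\ell/\delta)^{-|C|/\omega-1}$, which equals
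the left-hand side.

For dimers on a square lattice we can reach $\delta=1/2$. Let $g$ be the number
of bonds with exactly one end in $C$, and take $F=(1-2\ell)^{-g/2}$. Adding a
site with $j$ neighbors in $C$ gives $\nu=j-1$, and changes $g$ to $g+4-2j$.
Each of the $g$ terms on the right of Eq.~(\ref{eq:major}) is then
\[
\big[(1+\ell)(1-2\ell)\big]^{j-1}(1-2\ell)^{-g/2-1}\le(1-2\ell)^{-g/2-1},
\]
as required. Since $e(\circ)=0$, we obtain
\begin{equation}
|P(\circ)|\le(1-2\ell)^{-2}\qquad\hbox{for }\ell={\rm dist}(y,[0,1])<\tfrac12 .
\label{eq:dimer}
\end{equation}
As a check, the derivatives in Ref.~\cite{GW96} give
$P(\circ)=1-4y+12y^2-32y^3+\frac{236}{3}y^4-\cdots$, while the majorant has
coefficients $1,4,12,32,80,\ldots$.

Now take an integer $b\ge2/\delta$, and put $\rho=1-e^{-b-1}$. For
$|\zeta|\le\rho$ the point $y=-b^{-1}\ln(1-\zeta)$ satisfies
\[
-\frac{\ln2}{b}\le{\rm Re}\,y\le1+\frac1b,\qquad |{\rm Im}\,y|\le\frac{\pi}{2b}.
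\]
Its distance from $[0,1]$ is thus at most
$b^{-1}\sqrt{1+\pi^2/4}<1.863/b<\delta$. So the coverage $\theta=1-P(\circ)$,
averaged over a period if necessary, is analytic for $|\zeta|\le\rho$. Write
$\theta=\sum_{j\ge1}\theta_j\zeta^j$. Cauchy's estimate gives
$|\theta_j|\le F_*\rho^{-j}$, where $F_*=F(\circ,1.863/b)$. Jamming corresponds
to $\zeta=1-e^{-b}<\rho$, and therefore
\begin{equation}
\Big|\theta_\infty-\sum_{j=1}^n\theta_j(1-e^{-b})^j\Big|\le
F_*\frac{\chi^{n+1}}{1-\chi},\qquad \chi=\frac{1-e^{-b}}{1-e^{-b-1}}<1 .
\label{eq:error}
\end{equation}
For dimers on a square lattice we may take $b=4$. Then $F_*<214$ and
$\chi<0.989$, so the error is less than $2\times10^4\,(0.989)^n$.

The rational numbers $\theta_1,\ldots,\theta_n$ follow in polynomial time from
the first $n$ time derivatives, on substituting
$t=-\ln[1+b^{-1}\ln(1-\zeta)]$. The finite sum in Eq.~(\ref{eq:error}) can also
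be evaluated to the required precision in polynomial time. An error $10^{-h}$
needs only $n=O(h)$, so (B) gives (D). For an error $\epsilon$ the cost grows
more slowly than any power of $1/\epsilon$. By comparison, direct simulation,
which gave $0.906820(2)$ for dimers \cite{WP}, needs of order $\epsilon^{-2}$
samples for a statistical error $\epsilon$.

The same transformation evaluates a general model at any fixed rational time
$t_1>0$. In $L_{x_j}\cdots L_{x_1}f$ only $O(i)$ choices of $x_i$ can give a
nonzero result, so $\|L^jf\|_\infty\le K^jj!$ for a constant $K$. As $e^{tL}$
is a contraction, this bounds the $j$-th derivative of $P_{C_0}$ at every
$t\ge0$. Thus $P_{C_0}$ is analytic and bounded by 2 within distance $1/(2K)$
of the positive axis. Repeating the derivation of Eq.~(\ref{eq:error}) with
$y=t/t_1$, and using (A), we get $h$ digits of $P_{C_0}(t_1)$ in time
$\exp O((h\log h)^{d/(d+1)})$.

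This argument and the proof of (A) also cover a spin-$\frac12$ lattice with a
periodic finite-range Hamiltonian $\sum_x\mathcal H_x$ and a product initial
state, both with rational Pauli coefficients. One takes the Pauli matrices as
letters, a finite Pauli string as $f$, $L_x=i[\mathcal H_x,\cdot\,]$, and the
operator norm. For $d\ge2$ the best earlier costs we know at fixed time are
polynomial in $1/\epsilon$ \cite{WA,MYLZ}. For $d=1$ a square-root exponent is
already known; see Ref.~\cite{MKVK}.

In summary, the time series of a finite-range lattice dynamics can be generated
in subexponential time and polynomial memory, and for RSA it determines the
jamming coverage with a proven error bound. These are asymptotic results. We
have not implemented the algorithm or optimized its constants, and we report no
new coefficients. The bound (\ref{eq:error}) is uninformative at order 18, so
it does not yet sharpen the numerical estimates of Refs.~\cite{GW98,WP}. The
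lower bounds (C) concern general methods, and leave open whether the empty
initial lattice, or dimers in particular, admit a still faster one.

\begin{table}[h]
\caption{Logarithm of the running time at order $n$, up to a constant factor.
The first row is a worst-case lower bound for the earlier algorithms. The other
rows are the upper bounds proved here, with polynomial memory.}
\label{tab:cost}
\medskip
\centering
\begin{tabular}{lcc}
\hline
 & $d=2$ & $d=3$ \\
\hline
traversal of the hierarchy \cite{GW96,GW98} & $n$ & $n$ \\
any model, (A) & $(n\log n)^{2/3}$ & $(n\log n)^{3/4}$ \\
RSA and other irreversible models, (B) & $n^{1/2}\log n$ & $n^{2/3}\log n$ \\
\hline
\end{tabular}
\end{table}

\end{document}
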